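\documentclass[prd,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}

\title{SHARP LIMITS ON THE ANOMALOUS GRAVITATIONAL MASS OF A QUANTUM BODY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coherent superposition of stationary states (a Gravitational demon) has been predicted to show a passive mass $m_g\neq E/c^2$ when a gravitational field is suddenly switched on. The metric behind this prediction violates the strong energy condition. We determine how large the effect can be in General Relativity, where it is an exchange of energy with the tidal field. For an arbitrary non-relativistic Coulomb body, we find the largest energy $W$ that can be removed in a short time $\tau$ by a field which obeys the strong energy condition and changes lengths by a bounded factor. The field is not assumed to be weak. For real wave functions, $W\simeq\frac34(|V^{TF}|^4\tau^2/2I_*)^{1/3}$, where $V^{TF}$ is the trace-free virial tensor and $I_*$ is a moment of inertia. For spherical bound superpositions, $W$ is at most of order $\tau^2$, and we find that coefficient too. Both laws are sharp, and both are reached by exact vacuum plane waves. To first order in a vacuum field, the original $1S$--$2S$ demon shows no anomaly, whereas a $1S$--$3D$ demon does.
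\end{abstract}

\maketitle

\section{Introduction}

The equality of gravitational and inertial masses has been tested for ordinary matter at the level of $10^{-15}$ \cite{Micro}. It has also been tested, less accurately, for atoms in a superposition of two internal states \cite{Rosi}. For a composite body the theory contains a well-known subtlety. In the weak field
\begin{equation}
ds^2=-\Bigl(1+\frac{2\phi}{c^2}\Bigr)c^2dt^2+\Bigl(1-\frac{2\phi}{c^2}\Bigr)d{\bf x}^2,\qquad \phi=-\frac{GM}{R},
\label{metric}
\end{equation}
the potential multiplies the sum of the energy and the virial term $2K+P$, where $K$ and $P$ are the kinetic and Coulomb energies \cite{Nord,Carlip}. The virial term averages to zero in a stationary state, but not in a superposition. Lebed \cite{Lebed} switched the field (\ref{metric}) on suddenly and defined $m_g$ as the resulting change of energy divided by $\phi$. For the hydrogen state $(\psi_{1S}+e^{i\alpha}\psi_{2S})/\sqrt2$, which he called a Gravitational demon, he found
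\begin{equation}
m_gc^2=E+0.56\,(E_2-E_1)\cos\alpha ,
\label{lebed}
\end{equation}
where $E$ includes the rest energy.

In a static field the virial term is a coordinate effect. This was argued by Carlip \cite{Carlip} and established in Refs.~\cite{Zych,SG}. Matsui \cite{Matsui} has recently removed it, to first order in the field, for any matter with a conserved stress tensor. However, Eq.~(\ref{lebed}) concerns a time-dependent field, and Ref.~\cite{Lebed} obtains it in proper coordinates as well. Time-dependent curvature does exchange energy with quantum matter \cite{Grafe,Fronts}. To our knowledge, it has not been determined how large an anomaly the Einstein equations allow.

\section{Goal}

Our goal is to solve the switching problem of Ref.~\cite{Lebed} for physically allowed fields, and to optimize over all of them.

We begin with two first-order calculations, valid for any relativistic body. In Sec.~III we show that a spherical state has $m_g=E/c^2$ for every switching that keeps the source matter outside the body. In Sub-sec.~IV A we create the field (\ref{metric}) by a merger of two particles and show that a non-spherical state does have an anomaly of the size (\ref{lebed}). These calculations apply known facts. The first is a time-domain form of the absence of a long-range coupling between spinless levels \cite{Matsui}. The second uses the linear memory effect \cite{BT,TW}.

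The main result is given by Eqs.~(\ref{Wa})--(\ref{Wc}) and is proved in Sub-secs.~IV B--IV E. It consists of three sharp short-time laws for the largest energy loss of a Coulomb body, and hence for the largest anomalous mass. Compared with Eq.~(\ref{lebed}), these laws cover any number of particles, all their levels including the continuum, any switching profile, and finite strains. First-order theory cannot give them, because the limit is set by nonlinear focusing.

Three ingredients are borrowed. Gravitational waves are known to leave test particles converging \cite{Ray,BP,ZDGH}. The scaling transformation (\ref{scale}) is standard for trapped gases \cite{CD}. Free flight followed by a kick is known to be time-optimal for cooling in a harmonic trap of non-negative stiffness \cite{Salamon,Dupays}. In our problem the particles interact, and only the trace of the stiffness is non-negative. Experimental questions are discussed in Sec.~V.

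\section{Einstein's Equivalence Principle for spherical superpositions}

Here and in Sub-sec.~IV A we put $c=1$ and work to first order in $h_{\mu\nu}=g_{\mu\nu}-\eta_{\mu\nu}$. Let $T^{\mu\nu}$ be the expectation value of the stress tensor of a body of finite size. Covariant conservation gives
$\partial_\mu(\sqrt{-g}\,T^\mu{}_0)=\frac12\sqrt{-g}\,T^{\mu\nu}\partial_tg_{\mu\nu}$.
Therefore the energy $-\int\sqrt{-g}\,T^0{}_0\,d^3x$ changes during the switching by
\begin{equation}
m_g\phi=-\frac12\int T^{\mu\nu}\,\partial_th_{\mu\nu}\,d^4x ,
\label{work}
\end{equation}
where $T^{\mu\nu}$ may be taken in flat spacetime and $\phi$ is the final potential at the center of the body. If $\phi$ in Eq.~(\ref{metric}) is multiplied by a step in time, Eq.~(\ref{work}) gives $m_g=E+\int T^{ii}d^3x$. This is Eq.~(\ref{lebed}).

Now let $h_{\mu\nu}$ be any smooth solution of the linearized Einstein equations that vanishes near the body at early times and is static there at late times. Let $T^{\mu\nu}$ be spherically symmetric, with arbitrary time dependence. Then we may replace $h_{\mu\nu}$ in Eq.~(\ref{work}) by its average over rotations,
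\[
h_{tt}dt^2+2h_{tr}dt\,dr+h_{rr}dr^2+h_\perp r^2d\Omega^2 .
\]
We subtract from it $\nabla_\mu\xi_\nu+\nabla_\nu\xi_\mu$, with
\[
\xi_r=\tfrac12rh_\perp,\qquad \xi_t=\int_0^r(h_{tr}-\partial_t\xi_r)\,dr' .
\]
The vector $\partial_t\xi$ vanishes at early and late times and $T^{\mu\nu}$ is conserved, so the subtraction does not change Eq.~(\ref{work}). What remains has the form $-2\nu\,dt^2+2\lambda\,dr^2$, with $\nu(t,0)=-h_{tt}(t,0)/2$. Thus
\begin{equation}
m_g\phi=\int(T^{00}\partial_t\nu-T^{rr}\partial_t\lambda)\,d^4x,\qquad
\partial_r(r\lambda)=4\pi Gr^2\rho_s,\qquad r\partial_r\nu=\lambda+4\pi Gr^2p_s .
\end{equation}
The last two relations are the Einstein equations, in which $\rho_s$ and $p_s$ are the angle-averaged density and radial pressure of the source.

If the source never enters the ball occupied by the body, then in this ball $\lambda=0$ and $\nu=\nu(t,0)$. Since $\int T^{00}d^3x=E$ is constant, we obtain
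\begin{equation}
m_g=E/c^2
\label{EP}
\end{equation}
for every switching rate. There is no conflict with the algebra of Ref.~\cite{Lebed}. The metric (\ref{metric}) with a time-dependent $\phi$ has $R_{00}=\nabla^2\phi+3\ddot\phi=3\ddot\phi$ at the atom. It therefore requires matter inside the atom, and $\rho+3p$ of this matter must take both signs.

\section{Inequivalence between passive gravitational mass and energy in allowed fields}

\subsection{A demon that works in vacuum}

Let two particles, each of energy $M/2$, move with velocities $\pm\beta$ along $x$. They merge at $t=-R$, ${\bf x}=(0,0,-R)$ into a mass $M$ at rest. The light cone of the merger reaches the body, which sits at the origin, at $t=0$.

Inside the cone, the retarded Lorenz-gauge field is exactly Eq.~(\ref{metric}). Outside, it is the sum $h^{in}$ of two boosted fields \cite{TW}, and at the body $\partial_t^kh^{in}=O(GM(R+|t|)^{-1-k})$. On the cone, a particle of four-momentum $p$ contributes $4Gp^\mu p^\nu/(p^0R)$ to the trace-reversed field at the origin. Hence the trace-reversed field jumps by $4\phi\beta^2dx^2$, and the metric jumps by
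\begin{equation}
2\phi\beta^2\,(dt^2+dx^2-dy^2-dz^2).
\label{jump}
\end{equation}

For a finite superposition of stationary states, $T^{\mu\nu}$ is the sum of a static part and finitely many harmonics, each of which is conserved. We insert them into Eq.~(\ref{work}) and drop terms of order $GM/R^2$.

The static part has $\int T^{ij}d^3x=0$ and contributes $E\phi$. For a harmonic of frequency $\omega$, the smooth field $h^{in}$ contributes $O(GM/\omega R^2)$, as one integration by parts shows. Only the jump (\ref{jump}) on the plane $t=z$ remains. Multiplying the conservation law of a harmonic by $e^{-i\omega z}$ and integrating over space, we see that $T^{0\nu}$ and $T^{z\nu}$ have equal integrals over this plane. So the $dt^2$ and $dz^2$ terms cancel, and
\begin{equation}
m_g=E-\beta^2\int\bigl(T^{xx}-T^{yy}\bigr)\big|_{t=z}\,d^3x+O(1/R).
\label{demon}
\end{equation}

For a slow body, $\int T^{ij}d^3x$ is the virial tensor $V_{ij}=\frac12\ddot I_{ij}$, where $I_{ij}$ is the second moment of the mass. Take the hydrogen state $(\psi_{1S}+e^{i\alpha}\psi_{3D})/\sqrt2$, with the orbital $3D_{x^2-y^2}$. In atomic units, $\omega=4/9$ and $\langle1S|x^2-y^2|3D\rangle=81\sqrt2/128$. Therefore $V_{xx}-V_{yy}=-(\sqrt2/16)\cos\alpha$, and
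\begin{equation}
m_gc^2=E+\beta^2\cos\alpha\times2.4\ {\rm eV}.
\label{demonH}
\end{equation}
The anomaly changes sign if the particles arrive along $y$, although the state and the final field are the same. It is thus work done by the field during the switching, and the Equivalence Principle is not violated. We now find how large such work can be.

\subsection{Exact equations and the three limits}

We use atomic units and Jacobi vectors ${\bf x}_1,\dots,{\bf x}_N$ with reduced masses $m_a$. In a freely falling frame the internal Hamiltonian is \cite{Parker}
\begin{equation}
H(t)=H_0+\frac12\sum_am_a\,{\bf x}_a\cdot\cR(t){\bf x}_a,\qquad
H_0=\sum_a\frac{{\bf p}_a^2}{2m_a}+\sum_l\frac{q_l}{|{\bf r}_l|}.
\label{H}
\end{equation}
Here $\cR_{ij}=R_{0i0j}$ is the tidal tensor. The ${\bf r}_l$ are the separations of pairs, which are linear combinations of the ${\bf x}_a$, and the $q_l$ are products of charges. All statements below concern Eq.~(\ref{H}), so the limit $c\to\infty$ is taken first.

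The initial state $\psi_0$ is normalized, and $H_0\psi_0$ and $|x|\psi_0$ are square integrable. In this state we define the matrices
\begin{equation}
I_{ij}=\sum_am_a\langle x_{ai}x_{aj}\rangle,\quad
\Gamma_{ij}=\frac12\sum_a\langle x_{ai}p_{aj}+p_{aj}x_{ai}\rangle,\quad
V_{ij}=\Bigl\langle\sum_a\frac{p_{ai}p_{aj}}{m_a}+\sum_l\frac{q_lr_{li}r_{lj}}{|{\bf r}_l|^3}\Bigr\rangle .
\end{equation}
The matrix $I$ is positive definite, and $\Gamma=0$ for a real wave function. We write $I_0=\tr I$, $I_*=1/\tr I^{-1}$, $V_0=\tr V=2K+P$, $V_+=\max(V_0,0)$, and $V^{TF}=V-\frac13V_0\mathbf{1}$. For a matrix, $|A|^2=\tr A^TA$.

Neighboring geodesics that are initially at rest are described by the matrix $J(t)$,
\begin{equation}
\ddot J=-\cR J,\qquad J(0)=\mathbf{1},\qquad \dot J(0)=0 .
\end{equation}
The spatial metric in synchronous coordinates is $\gamma=J^TJ$. Fix any $\Lambda>1$. We call a smooth symmetric $\cR(t)$, $0\le t\le\tau$, \emph{allowed} if
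\begin{equation}
\tr\cR\ge0,\qquad \|J\|\le\Lambda,\qquad \|J^{-1}\|\le\Lambda .
\label{allowed}
\end{equation}
The first condition follows from the strong energy condition, and is an equality in vacuum. The other two say that lengths change by a bounded factor. The size and the time dependence of the curvature are otherwise unrestricted.

Let $\Delta E$ be the change of $\langle H_0\rangle$ between $0$ and $\tau$, and let $W(\tau)$ be the supremum of $-\Delta E$ over all allowed fields. If the body ends at rest at a potential $\phi<0$, its energy is $(1+\phi/c^2)(E+\Delta E)$, where static tidal energy is neglected as in Ref.~\cite{Lebed}. Consequently
\begin{equation}
m_g-E/c^2\le W(\tau)/|\phi| .
\label{mass}
\end{equation}

We prove the following three laws for $\tau\to0$.

(a) For every state,
\begin{equation}
W=\max_{B=B^T,\ \tr B\le0}\Bigl[-\tr(B\Gamma)-\frac12\tr(B^2I)\Bigr]+O(\tau^{1/2}).
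\label{Wa}
\end{equation}

(b) If $\Gamma=0$, then
\begin{equation}
W=\frac34\left(\frac{|V^{TF}|^4\,\tau^2}{2I_*}\right)^{1/3}+O(\tau^{4/3}).
\label{Wb}
\end{equation}

(c) If $\Gamma=0$, the state is invariant under rotations, and $P\le0$, then
\begin{equation}
W=\frac{V_+^2\,\tau^2}{2I_0}+O(\tau^3).
\label{Wc}
\end{equation}

The same laws hold if only vacuum fields are admitted. The condition $P\le0$ is automatic for a superposition of bound states, since there $K+P<0$. The constants $C$ and the $O$ terms below depend on the body, the state and $\Lambda$, but never on the field.

We start with the geometry. The matrix $B=\dot JJ^{-1}$ obeys $\dot B=-B^2-\cR$ and $B(0)=0$, so it is symmetric. Its trace $\theta$ obeys Raychaudhuri's inequality $\dot\theta\le-|B|^2$. Hence $\theta$ is non-positive and non-increasing, and
\begin{equation}
\int_0^t|B|^2dt'\le|\theta(t)| .
\label{ray}
\end{equation}
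Put $s^2=\tau|\theta(\tau)|$ and $b=|B(\tau)|$. The Cauchy--Schwarz inequality gives
\begin{equation}
\ell\equiv\int_0^\tau|B|\,dt\le s,\qquad \int_0^\tau|\theta|\,dt\le s^2,\qquad s^2\le\sqrt3\,\tau b .
\label{geo}
\end{equation}
Thus any strain leaves the geodesics converging. The field of Ref.~\cite{Lebed} has $J(\tau)\ne\mathbf{1}$ but $b=0$, and so it is not allowed.

Next we substitute
\begin{equation}
\psi(t,x)=(\det J)^{-N/2}\exp\Bigl(\frac i2\sum_am_a{\bf x}_a\cdot B{\bf x}_a\Bigr)\chi(t,J^{-1}x).
\label{scale}
\end{equation}
The quadratic potential cancels because $\dot B+B^2+\cR=0$, and we are left with
\begin{equation}
i\dot\chi=H_J\chi,\qquad H_J=\sum_a\frac{{\bf p}_a\cdot\gamma^{-1}{\bf p}_a}{2m_a}+\sum_l\frac{q_l}{|J{\bf r}_l|},\qquad \chi(0)=\psi_0 .
\end{equation}
The physical momentum acts on $\chi$ as $(J^T)^{-1}{\bf p}_a+m_a\dot J{\bf x}_a$. Squaring it, we obtain the exact formula
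\begin{equation}
\Delta E=A+\Bigl[\tr(J^{-1}\dot J\,\Gamma^\chi)+\frac12\tr(\dot JI^\chi\dot J^T)\Bigr]_{t=\tau},\qquad
A=\int_0^\tau\langle\chi|\dot H_J|\chi\rangle\,dt .
\label{exact}
\end{equation}
Here $I^\chi$ and $\Gamma^\chi$ are the moments of $\chi$. They obey the virial identities
\begin{equation}
\dot I^\chi=\Gamma^\chi\gamma^{-1}+\gamma^{-1}(\Gamma^\chi)^T,\qquad
\dot\Gamma^\chi_{ij}=\Bigl\langle\sum_a\frac{(\gamma^{-1}p_a)_ip_{aj}}{m_a}+\sum_l\frac{q_lr_{li}(\gamma r_l)_j}{|J{\bf r}_l|^3}\Bigr\rangle_\chi .
\label{vir}
\end{equation}

\subsection{Estimates that are uniform in the field}

Let $\|f\|_*=\|f\|+\|\nabla^2f\|$. We use Hardy's inequality, $\|f/|{\bf r}_l|\|\le C\|\nabla f\|$. It shows that $H_J$, the operator in Eq.~(\ref{vir}), and their first two derivatives with respect to $J$ map $f$ to vectors of norm at most $C\|f\|_*$. It also gives $H_J\ge-C$ and $\|f\|_*\le C(\|H_Jf\|+\|f\|)$.

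The operators $H_J$ are therefore self-adjoint on a common domain and smooth in $t$. By Kato's theorem they generate a unitary evolution that preserves this domain (Ref.~\cite{RS}, Theorem X.70). Equations (\ref{vir}) are justified by cutting off the weight $x_{ai}x_{aj}$ at large distance and then removing the cutoff. Since
$\frac{d}{dt}\|H_J\chi\|\le\|\dot H_J\chi\|\le C|B|\,\|\chi\|_*$,
Gronwall's inequality gives
\begin{equation}
X\equiv\max_t\|\chi(t)\|_*\le Ce^{C\ell}.
\end{equation}
We have $\langle{\bf p}_a^2\rangle\le X$, so the uncertainty relation gives $I^\chi\ge(CX)^{-1}\mathbf{1}$. Equation (\ref{vir}) gives $|\Gamma^\chi|\le|\Gamma|+C\tau X$. Hence, by Eq.~(\ref{exact}),
\begin{equation}
\Delta E\ge A+\frac{b^2}{CX}-Cb\,(|\Gamma|+\tau X).
\label{coarse}
\end{equation}

\emph{Strong focusing, $s\ge1$.} Integrating Eq.~(\ref{ray}), we find
\[
\int_0^\tau(\tau-t)|B|^2dt\le\int_0^\tau|\theta|\,dt=-\ln\det J(\tau)\le3\ln\Lambda .
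\]
We split the integral $\ell$ at $t=\tau-\tau/s^2$. On the first part we apply the Cauchy--Schwarz inequality with the weight $\tau-t$, and on the second part we use Eq.~(\ref{ray}). This gives $\ell\le(6\ln\Lambda\,\ln s)^{1/2}+1$, and therefore $X\le C\sqrt s$.

Also $A=\langle H_J\rangle_{\chi(\tau)}-\langle H_0\rangle_{\psi_0}\ge-C$. Thus
\[
\Delta E\ge b\sqrt s\,\Bigl(\frac{b}{Cs}-C\Bigr)-C .
\]
By Eq.~(\ref{geo}), both $b/s$ and $b\sqrt s$ are at least $1/(\sqrt3\,\tau)$. So $\Delta E>0$ for small $\tau$. Since $\cR=0$ is allowed, $W\ge0$, and these fields do not affect $W$.

\emph{Moderate focusing, $s\le1$.} Now $X\le C$, $|J-\mathbf{1}|\le Cs$, and $\|\chi(t)-\psi_0\|\le Ct$. For a symmetric operator $Q$ with $\|Qf\|\le k\|f\|_*$, we have
\begin{equation}
|\langle f|Q|f\rangle-\langle g|Q|g\rangle|\le k\,(\|f\|_*+\|g\|_*)\,\|f-g\| .
\label{comp}
\end{equation}
Apply this to $Q=\dot H_J$, for which $k=C|B|$. It gives $A=\langle\psi_0|H_{J(\tau)}-H_0|\psi_0\rangle+O(\tau s)$. Let $\epsilon=\int_0^\tau B\,dt$, so that $J(\tau)=\mathbf{1}+\epsilon+O(s^2)$. Taylor's formula then gives
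\begin{equation}
A=-\tr(\epsilon V)+O(s^2+\tau s),\qquad |\epsilon|\le s,\qquad|\tr\epsilon|\le s^2 .
\label{A}
\end{equation}
In the same way, Eq.~(\ref{vir}) gives $\Gamma^\chi(\tau)=\Gamma+\tau V+O(\tau s+\tau^2)$ and $I^\chi(\tau)=I+O(\tau)$. From now on $B$ and $\theta$ without an argument denote final values. Equation (\ref{exact}) becomes
\begin{equation}
\Delta E=A+\tr[B(\Gamma+\tau V)]+\frac12\tr(B^2I)+O\bigl((s+\tau)(b|\Gamma|+b\tau+b^2)\bigr).
\label{master}
\end{equation}

\subsection{Upper bounds on the energy loss}

It is enough to consider fields with $s\le1$ and $\Delta E\le0$. For them, Eq.~(\ref{coarse}) reads
\begin{equation}
b^2\le C|A|+Cb\,(|\Gamma|+\tau).
\label{apriori}
\end{equation}
By Eqs.~(\ref{A}) and (\ref{geo}), $|A|\le Cs\le C\sqrt{\tau b}$.

\emph{Case (a).} Equation (\ref{apriori}) gives $b\le C$, and so $s\le C\tau^{1/2}$. Therefore
\begin{equation}
\Delta E=\tr(B\Gamma)+\frac12\tr(B^2I)+O(\tau^{1/2}).
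\label{Ea}
\end{equation}
Since $\tr B\le0$, $W$ does not exceed the right-hand side of Eq.~(\ref{Wa}).

\emph{Case (b).} With $\Gamma=0$, Eq.~(\ref{apriori}) gives $b\le C\tau^{1/3}$, and so $s\le C\tau^{2/3}$. Equations (\ref{A}) and (\ref{master}) reduce to
\begin{equation}
\Delta E=-\tr(\epsilon V^{TF})+\frac12\tr(B^2I)+O(\tau^{4/3}).
\label{Eb}
\end{equation}
By the Cauchy--Schwarz inequality, $\theta^2\le\tr(B^2I)\,\tr I^{-1}$. Thus
\begin{equation}
\Delta E\ge-|V^{TF}|\,s+\frac{I_*s^4}{2\tau^2}-C\tau^{4/3}.
\label{quartic}
\end{equation}
The first term is the virial gain. The second is the kinetic energy that focusing must leave in the body. Their sum is smallest at
\begin{equation}
s_*=\bigl(|V^{TF}|\,\tau^2/2I_*\bigr)^{1/3},
\end{equation}
where it equals $-\frac34|V^{TF}|s_*$. This is the upper bound in Eq.~(\ref{Wb}).

\emph{Case (c).} Here we need $A$ more accurately. The freely evolving state $\psi_0(t)=e^{-iH_0t}\psi_0$ stays spherical. By Duhamel's formula,
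\[
\|\chi(t)-\psi_0(t)\|\le\int_0^t\|(H_J-H_0)\psi_0(t')\|\,dt'\le C\tau s .
\]
By Eq.~(\ref{comp}), we may replace $\chi$ by $\psi_0(t)$ in $A$ with an error $O(\tau s^2)$. In a spherical state,
\[
\langle H_J\rangle=\kappa K(t)+\mu P(t),\qquad \kappa=\frac13\tr\gamma^{-1},\qquad \mu=\int\frac{d\Omega}{4\pi}\,\frac1{|J{\bf n}|}.
\]
At $J=\mathbf{1}$ the gradients of $\kappa$ and $\mu$ are multiples of the unit matrix. Hence $|\dot\kappa|+|\dot\mu|\le C(|\theta(t)|+s|B(t)|)$, and the time integral of this is $O(s^2)$. Since $K(t)$ and $P(t)$ change by $O(\tau)$,
\begin{equation}
A=(\kappa-1)K+(\mu-1)P+O(\tau s^2),
\label{Ac}
\end{equation}
with $\kappa$ and $\mu$ taken at $t=\tau$. In particular, $|A|\le Cs^2\le C\tau b$. Equation (\ref{apriori}) now gives $b\le C\tau$, and so $s\le C\tau$. Equation (\ref{master}) becomes
\begin{equation}
\Delta E=A-\frac13V_0s^2+\frac16I_0b^2+O(\tau^3).
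\label{Ec}
\end{equation}

Put $a^3=\det J(\tau)$. The inequality between arithmetic and geometric means gives $\kappa\ge a^{-2}$. The volume of the ellipsoid $|J{\bf x}|\le1$ shows that the angular average of $|J{\bf n}|^{-3}$ is $a^{-3}$, so H\"older's inequality gives $\mu\le a^{-1}$. Because $K>0$ and $P\le0$, shear can only raise the energy:
\[
A\ge(a^{-2}-1)K+(a^{-1}-1)P-C\tau^3\ge-V_0\ln a-C\tau^3 .
\]
By Eq.~(\ref{geo}), $0\le-\ln a\le s^2/3$. For either sign of $V_0$, the first two terms of Eq.~(\ref{Ec}) therefore sum to at least $-V_+s^2/3-C\tau^3$. Using $b^2\ge\theta^2/3$, we find
\begin{equation}
\Delta E\ge-\frac13V_+\tau|\theta|+\frac1{18}I_0\theta^2-C\tau^3 .
\end{equation}
The minimum is at $|\theta|=3V_+\tau/I_0$. This gives the upper bound in Eq.~(\ref{Wc}).

\subsection{Vacuum fields that reach the limits}

For any profile $f$, the plane wave
\begin{equation}
ds^2=-c^2dt^2+d{\bf x}^2-f(t-z/c)\,(x^2-y^2)\,(dt-dz/c)^2
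\end{equation}
solves the vacuum Einstein equations exactly. On the geodesic ${\bf x}=0$ it has $\cR=f\,{\rm diag}(1,-1,0)$. A short pulse changes $B$ by $-{\rm diag}(1,-1,0)\int f\,dt$ and leaves $J$ unchanged. In its principal axes, any trace-free symmetric matrix equals ${\rm diag}(k_1,0,-k_1)+{\rm diag}(0,k_2,-k_2)$. Hence two successive pulses from different directions produce any trace-free kick of $B$. Pulses that arrive at different times do not overlap in a thin tube around the geodesic, and in this tube their sum is an exact vacuum solution.

We use two kicks, that is, four pulses. The first kick, at $t=\tau-u$, sets $B$ equal to a trace-free matrix $S$. After free flight for the time $u$,
\begin{equation}
J=\mathbf{1}+uS,\qquad\epsilon=\ln(\mathbf{1}+uS),\qquad\theta=-u|S|^2\,[1+O(u|S|)] .
\end{equation}
The second kick, at $t=\tau$, turns $B$ into any symmetric matrix with this trace. For smooth pulses of decreasing width, $J$, $\epsilon$ and the final $B$ converge to these values. Our error terms depend only on $s$, $b$ and $\tau$, so the kicks may be used directly in them. In each case below, $s$ and $b$ have the orders found in Sub-sec.~IV D. Also $u|S|\to0$, so the field is allowed for small $\tau$.

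\emph{Case (a).} Let $B_*$ be the maximizer in Eq.~(\ref{Wa}). Take $u=\tau$ and $\tau|S|^2=|\tr B_*|$. The second kick can then give $B=B_*+O(\tau^{1/2})$, and Eq.~(\ref{Ea}) yields Eq.~(\ref{Wa}).

\emph{Case (b).} If $V^{TF}=0$, take $\cR=0$. Otherwise take $u=\tau$, $\tau S=s_*V^{TF}/|V^{TF}|$, and the final value $B=\theta I_*I^{-1}$. Then
\[
\tr(\epsilon V^{TF})=|V^{TF}|s_*+O(s_*^2),\qquad
\tr(B^2I)=I_*\theta^2=\frac{I_*s_*^4}{\tau^2}\,[1+O(s_*)] .
\]
Equation (\ref{Eb}) yields Eq.~(\ref{Wb}).

\emph{Case (c).} Take $u=\tau^2$, $u|S|^2=3V_+\tau/I_0$, and the final value $B=\frac13\theta\mathbf{1}$. The strain $uS$ is trace-free and of order $\tau^{3/2}$. Hence $\kappa-1$ and $\mu-1$ are $O(\tau^3)$, and so is $A$ by Eq.~(\ref{Ac}). Equation (\ref{Ec}) yields Eq.~(\ref{Wc}).

This completes the proof of the three laws.

\section{Some experimental aspects}

Let us first evaluate the limits for hydrogen, in atomic units. For the $1S$--$2S$ demon,
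\[
V_0=\frac{4\sqrt2}{27}\cos\alpha,\qquad I_0=\frac{45}2-\frac{512\sqrt2}{243}\cos\alpha .
\]
For the $1S$--$3D$ demon at $\alpha=0$, we have $|V^{TF}|=1/16$ and $I={\rm diag}(\frac{55}2+d,\frac{55}2-d,\frac{19}2)$ with $d=81\sqrt2/256$, so that $I_*=5.62$. At $\alpha=0$ the limits are
\begin{equation}
W_{1S-2S}\simeq1.12\times10^{-3}\,\tau^2,\qquad W_{1S-3D}\simeq8.3\times10^{-3}\,\tau^{2/3}.
\end{equation}
Both vanish as $\tau\to0$. By Eq.~(\ref{mass}), no real wave function keeps a positive anomalous mass in the sudden limit at fixed $\phi$, in contrast to Eq.~(\ref{lebed}). What survives for other states is Eq.~(\ref{Wa}), which involves the internal flow $\Gamma$ and not the virial term.

The order of limits matters. By Eq.~(\ref{quartic}), the cost of focusing is negligible when the strain is much smaller than $s_*$. For the $1S$--$3D$ demon at $\tau=0.1$, or $2.4\times10^{-18}$~s, we have $s_*\approx0.04$. Strains of the terrestrial size $|\phi|/c^2\sim10^{-9}$ therefore lie in the linear regime, where Eqs.~(\ref{EP}) and (\ref{demonH}) apply. In a macroscopic ensemble, the contributions (\ref{demonH}) add when the phase of the atom at position $z$ is $\alpha=\omega z/c+{\rm const}$. They cancel when the phases are random. No laboratory source switches a sizable field this fast, and the Earth's static field does no switching at all.

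The $\tau^{2/3}$ law can nevertheless be tested without gravity. Identical ions in a pulsed electric quadrupole field obey Eq.~(\ref{H}), and Laplace's equation gives $\tr\cR=0$. A small ion crystal released from the ground state of an anisotropic trap has $\Gamma=0$ and, in general, $V^{TF}\neq0$. Equation (\ref{Wb}) then gives the most energy that such pulses can remove in a short time.

Finally, we state the scope of the results. Equations (\ref{Wa})--(\ref{Wc}) are asymptotic, and we have not computed the constants in their error terms. For a body of size $L$ they require pulses that last much longer than $L/c$. They bound only the energy loss, because a strong final kick can heat the body without limit. They do not cover fields that bring neighboring geodesics to a focus during the switching, since such fields violate Eq.~(\ref{allowed}).

\begin{thebibliography}{99}
\bibitem{Micro} P. Touboul et al., Phys. Rev. Lett. {\bf 129}, 121102 (2022).
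\bibitem{Rosi} G. Rosi et al., Nat. Commun. {\bf 8}, 15529 (2017).
\bibitem{Nord} K. Nordtvedt, Class. Quantum Grav. {\bf 11}, A119 (1994).
\bibitem{Carlip} S. Carlip, Am. J. Phys. {\bf 66}, 409 (1998).
\bibitem{Lebed} A. G. Lebed, {\it Breakdown of the Einstein's Equivalence Principle for a quantum body}, arXiv:2006.14073 (2020).
\bibitem{Zych} M. Zych, {\L}. Rudnicki, and I. Pikovski, {\it Gravitational mass of composite systems}, arXiv:1808.05831 (2018).
\bibitem{SG} P. K. Schwartz and D. Giulini, {\it Post-Newtonian Hamiltonian description of an atom in a weak gravitational field}, arXiv:1908.06929 (2019).
\bibitem{Matsui} H. Matsui, {\it Soft graviton theorems and the quantum equivalence principle}, arXiv:2611.40160 (2026).
\bibitem{Grafe} J. Gr\"afe, F. Adamietz, and R. Sch\"utzhold, {\it Energy transfer between gravitational waves and quantum matter}, arXiv:2302.14694 (2023).
\bibitem{Fronts} {\it Absorption of impulsive gravitational fronts by matter and by black holes}, arXiv:2612.16383 (2026).
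\bibitem{BT} V. B. Braginsky and K. S. Thorne, Nature {\bf 327}, 123 (1987).
\bibitem{TW} A. Tolish and R. M. Wald, {\it Retarded fields of null particles and the memory effect}, arXiv:1401.5831 (2014).
\bibitem{Ray} A. Raychaudhuri, Phys. Rev. {\bf 98}, 1123 (1955).
\bibitem{BP} H. Bondi and F. A. E. Pirani, Proc. R. Soc. Lond. A {\bf 421}, 395 (1989).
\bibitem{ZDGH} P.-M. Zhang, C. Duval, G. W. Gibbons, and P. A. Horvathy, {\it The memory effect for plane gravitational waves}, arXiv:1704.05997 (2017).
\bibitem{CD} Y. Castin and R. Dum, Phys. Rev. Lett. {\bf 77}, 5315 (1996).
\bibitem{Salamon} P. Salamon, K. H. Hoffmann, Y. Rezek, and R. Kosloff, Phys. Chem. Chem. Phys. {\bf 11}, 1027 (2009).
\bibitem{Dupays} L. Dupays, D. C. Spierings, A. M. Steinberg, and A. del Campo, arXiv:2104.00999 (2021).
\bibitem{Parker} L. Parker, Phys. Rev. D {\bf 22}, 1922 (1980).
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics}, Vol. II (Academic Press, 1975).
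\end{thebibliography}

\end{document}
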